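\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\K{\mathbb{K}}
\def\G{\mathbb{G}}
\def\O{\mathcal{O}}
\def\ca{\mathcal{A}}
\def\cb{\mathcal{B}}
\def\cd{\mathcal{D}}
\def\ch{\mathcal{H}}
\def\ccr{\mathcal{R}}
\def\cy{\mathcal{Y}}
\def\BA{\mathbf{A}}
\def\BC{\mathbf{C}}
\def\BR{\mathbf{R}}
\def\BS{\mathbf{S}}
\def\fm{\mathfrak{m}}
\def\an{\mathrm{an}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Trop}{Trop}
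\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Realization Spaces, Affinoids, and the Sch\"on Locus]{Tropical Realization Spaces, Affinoids, and the Sch\"on Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subvarieties of a toric variety with a prescribed tropicalization define a moduli functor on rigid spaces, which Katz studied for quasiprojective toric varieties. For an arbitrary toric variety, we determine exactly when this functor is representable, and we show that the representing space is then Zariski open in an affinoid. We answer a question of Katz by proving that the sch\"on realizations form an admissible open subset. For fans compatible with the tropicalization, this subset is quasi-compact and independent of the fan. Finally, we show that the effective cycles with a prescribed tropicalization are the points of an affinoid, and that the collections of initial cycles that lift form a Zariski closed set.
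\end{abstract}

\maketitle

\section{Introduction}

Fix a complete, non-trivially valued non-Archimedean field $\K$ of any characteristic. Write $v=-\log|\cdot|$ for its valuation, $\tilde\K$ for its residue field, and $\Gamma$ for the divisible hull of $v(\K^*)$. Let $T$ be a split $n$-dimensional torus with character lattice $M$ and cocharacter lattice $N$. We fix a non-empty, finite, purely $d$-dimensional, $\Gamma$-rational weighted polyhedral complex $(\cd,m)$ in $N_\R$, and study the subvarieties of $T$ that tropicalize to it. Varieties are geometrically integral, and weighted complexes are called equal if they have a common refinement.

Let $\Delta$ be a rational fan in $N_\R$ with toric variety $X(\Delta)$. For $Y\subset X(\Delta)$ put $Y^\circ=Y\cap T$. The following moduli problem was introduced by Katz \cite{Katz}.

\begin{definition}
A {\em tropical realization} of $(\cd,m)$ in $X(\Delta)$ is a proper subvariety $Y$, defined over a finite extension of $\K$, with $\Trop(Y^\circ)=(\cd,m)$. For a rigid space $S$, let $\ccr_{\Delta,\cd,m}(S)$ be the set of closed subspaces of $X(\Delta)^{\an}\times S$, flat and proper over $S$, all of whose fibers are tropical realizations.
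\end{definition}

The main theorem of \cite{Katz} states that, for quasiprojective $X(\Delta)$, this functor is represented by an admissible open in the analytification of a finite type scheme. That paper leaves two problems open. One is to treat toric varieties that are not quasiprojective. The other is to decide whether the sch\"on realizations form an admissible open.

There is a third point to settle, because the statement needs some hypothesis relating $\Delta$ to $\cd$. Take $X(\Delta)=\P^2$ and $\cd=\R\cdot(1,1)$ with weight one. The realizations are the lines $x=ay$ with $|a|=1$, and these do not form an open subset of the dual plane. As we will see, the families $x=y+\epsilon z$ over the rings $\K[\epsilon]/(\epsilon^j)$ prevent the functor from being representable at all. (Fixing a weight complex forces the coordinates outside the weight polytope to vanish. This closed condition is missing from \cite[Lem.~4.2]{Katz}.)

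\begin{definition}
The fan $\Delta$ is {\em compatible} with $\cd$ if the union of the recession cones of the polyhedra of $\cd$ is the support of a subfan of $\Delta$.
\end{definition}

Compatibility means that realizations meet the torus orbits properly. By the {\em recession fan} of a subvariety of $T$ we mean its weighted tropicalization for the trivial valuation. In the following theorem $\Delta$ need not be quasiprojective, simplicial, or complete.

\begin{theorem}\label{t:real}
Let $\Delta$ be any fan.
\begin{enumerate}
\item If $\Delta$ is compatible with $\cd$, then $\ccr_{\Delta,\cd,m}$ is represented by a Zariski open subspace of an affinoid. This space is also an admissible open in the analytification of a scheme of finite type.
\item Without any hypothesis, the same conclusions hold for the restriction of $\ccr_{\Delta,\cd,m}$ to reduced rigid spaces.
\item The functor $\ccr_{\Delta,\cd,m}$ is representable if and only if the recession fan is constant on a Zariski neighborhood of each realization in the Hilbert space of $X(\Delta)$. In that case the conclusions of (1) hold. If $X(\Delta)$ is a product of projective spaces and a realization exists, this condition is equivalent to compatibility.
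\end{enumerate}
\end{theorem}

A subvariety of $T$ is {\em sch\"on} if all of its initial degenerations are smooth \cite{Tev,HK}. Katz's Theorem 1.4 gives each sch\"on realization a neighborhood of sch\"on realizations. We describe the whole locus.

\begin{theorem}\label{t:schon}
Let $\BR$ be any of the representing spaces of Theorem \ref{t:real}. There are analytic functions $h_1,\dots,h_l$ on $\BR$ with $|h_i|\leq1$ such that the sch\"on realizations form the set
\[\BS=\{Y\in\BR\ :\ \max_i|h_i(Y)|=1\}.\]
In particular, $\BS$ is an admissible open. If $\Delta$ is compatible with $\cd$, then each set $\{|h_i|=1\}$ is affinoid, so $\BS$ is quasi-compact. Up to canonical isomorphism, $\BS$ is the same for all compatible fans.
\end{theorem}

Even for compatible fans, $\BR$ need not be quasi-compact and $\BS$ need not be affinoid (Examples \ref{e:conics} and \ref{e:cubics}). One does obtain an affinoid by allowing all effective cycles. Let $F_\sigma$ be the weighted star of $\cd$ along a polyhedron $\sigma$. We will see that the effective cycles over $\tilde\K$ with tropicalization $F_\sigma$ are parameterized by an affine scheme $C_{F_\sigma}$ of finite type. A cycle $Z$ realizing $(\cd,m)$ has an initial cycle $\ini_\sigma Z\in C_{F_\sigma}$.

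\begin{theorem}\label{t:cycles}
There is a reduced $\K$-affinoid $\BC$ whose points over any complete algebraically closed extension $L$ of $\K$ are the effective $d$-cycles on $T_L$ with tropicalization $(\cd,m)$. If $\K$ is algebraically closed, then $Z\mapsto(\ini_\sigma Z)_\sigma$ induces a finite morphism
\[\tilde\BC\longrightarrow\prod_{\sigma\in\cd}C_{F_\sigma}\]
from the canonical reduction of $\BC$. Hence the collections of initial cycles that lift to a point of $\BC$ form a Zariski closed set of dimension $\dim\BC$.
\end{theorem}

Thus if the general member of an irreducible family of such collections lifts, then every member lifts. Like the Chow variety, $\BC$ is only a parameter space, and we do not claim that it represents a functor of families.

Katz's argument uses Chow forms and a theorem of Fink \cite{Fink}, and so requires a projective embedding; see also \cite{Tripoli}. We instead view every realization as a finite cover of $\G_m^d$ under one monomial projection, and take the characteristic polynomials of finitely many characters as coordinates. Describing cycles by symmetric functions of the branches of a cover is Barlet's method \cite{Barlet}. Generic monomial projections go back to Bieri and Groves \cite{BG}, and our formula \eqref{e:trop} is a form of the multiplicity formula of \cite{ST,BPR}. For Theorem \ref{t:schon}, a version of Hironaka's lemma shows that sch\"onness depends only on the initial cycles. This removes the need to control Gr\"obner complexes, which was the obstacle in \cite{Katz}.

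The trivially valued problem was studied by Katz and Payne \cite{KP} for simplicial fans supported on the tropicalization. They obtained an algebraic space in general, and a finite type scheme in the quasiprojective case. Related finiteness results for other moduli problems are due to Yu \cite{Yu} for stable maps, and to Kennedy-Hunt and Ranganathan \cite{KR} for logarithmic Quot spaces.

Section 2 collects background, and Section 3 studies recession fans in families. The coordinates are introduced in Section 4. Theorems \ref{t:real}, \ref{t:schon}, and \ref{t:cycles} are proved in Sections 5, 6, and 7.

\section{Tropical Geometry}

Throughout, $L$ denotes an algebraically closed field with a possibly trivial real valuation, with valuation ring $L^\circ$ and residue field $\tilde L$. We choose a homomorphic section $\gamma\mapsto\varpi^\gamma$ of the valuation, and extend it whenever $L$ is enlarged. Initial forms and initial degenerations $\ini_wY\subset T_{\tilde L}$ are then defined for all $w\in N_\R$, and not only up to translation \cite[Ch.~2]{MS}. They commute with valued field extensions. Once the value group is $\R$, the scheme $\ini_wY$ is the special fiber of the closure of $\varpi^{-w}Y$ in $T_{L^\circ}$. For a variety over a field that is not algebraically closed, we first pass to an algebraic closure.

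A {\em cycle} will mean an effective $d$-cycle on $T_L$. We extend $\Trop$ and $Y\mapsto[\ini_wY]$ additively from varieties to cycles. The recession fan of $Z$ is denoted by $F(Z)$. We use the following standard facts.

\begin{enumerate}
\item[(T1)] If $Y$ is a purely $d$-dimensional subscheme, then so is $\ini_wY$ when it is non-empty, and $[\ini_wY]=\ini_w[Y]$ \cite[Sec.~4.4]{OP}, \cite[Secs.~11, 13]{Gubler}.
\item[(T2)] For $w,e\in N_\R$ and all small $\epsilon>0$, we have $\ini_{w+\epsilon e}Z=\ini_e(\ini_wZ)$. The fan $F(\ini_wZ)$ is the weighted star of $\Trop(Z)$ at $w$ \cite[Chs.~2--3]{MS}, \cite[Secs.~10, 13]{Gubler}.
\item[(T3)] The set $|F(Z)|$ is the union of the recession cones of the polyhedra of $\Trop(Z)$ \cite[Thm.~3.5.6]{MS}.
\item[(T4)] The closure $\overline Y$ of a $d$-dimensional subvariety $Y\subset T$ in a toric variety meets the orbit $O_\tau$ if and only if the relative interior $\tau^\circ$ meets $|F(Y)|$ \cite[Lem.~2.2]{Tev}, \cite[Sec.~11]{Gubler}. If $|F(Y)|$ lies in the $d$-skeleton of the fan, then by balancing it is a union of $d$-dimensional cones, each of constant weight. If the fan is also smooth and complete, the weight of $\tau$ is the intersection number $\overline Y\cdot\overline{O_\tau}$ \cite[Sec.~2]{KP}.
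\end{enumerate}

For a polyhedron $\sigma$, let $N_\sigma\subset N$ be the lattice of vectors parallel to $\sigma$, and let $T_\sigma$ be the corresponding subtorus.

\begin{lemma}\label{l:constant}
If $\Trop(Z)=(\cd,m)$ and $\sigma\in\cd$, then the cycle $\ini_wZ$ is the same for all $w\in\sigma^\circ$. We denote it by $\ini_\sigma Z$.
\end{lemma}

\begin{proof}
The fan of $\ini_wZ$ is invariant under $(N_\sigma)_\R$. So each component of $\ini_wZ$ has image of dimension at most $d-\dim\sigma$ in $T/T_\sigma$, and is therefore $T_\sigma$-invariant; compare \cite[Lem.~4.1]{LQ}. Hence $\ini_e(\ini_wZ)=\ini_wZ$ for $e\in(N_\sigma)_\R$. By (T2), $\ini_wZ$ is locally constant along every segment in $\sigma^\circ$.
\end{proof}

\begin{lemma}\label{l:dimension}
Let $V$ be a complete irreducible subscheme of a toric variety whose cones have dimension at most $d$. If the generic point of $V$ lies in $O_\tau$, then $\dim V\leq d-\dim\tau$.
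\end{lemma}

\begin{proof}
If $\dim V>0$, the complement in $V$ of the affine open $V\cap O_\tau$ is non-empty of pure codimension one. Its generic points lie in the orbits of larger cones. Now induct on $\dim V$.
\end{proof}

\section{Recession fans and the Hilbert functor}

In this section we work over an arbitrary field $k$. A {\em torus family} over a noetherian $k$-scheme $S$ is a closed subscheme $\cy\subset T\times S$, flat over $S$, whose fibers $Y_s$ are $d$-dimensional varieties. Generic flatness and \cite[9.7.7]{EGA} give the following.

\begin{enumerate}
\item[(G)] If $S$ is integral and $\overline X$ is a complete toric variety, then over a dense open subset of $S$ the closure of $\cy$ in $\overline X\times S$ is flat, and its fibers are the closures of the $Y_s$.
\end{enumerate}

The argument for the next lemma is close to that of \cite[Sec.~2.1]{Esterov}.

\begin{lemma}\label{l:dvr}
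Let $\cy$ be a torus family over a discrete valuation ring $R$, with fibers $Y_\eta$ and $Y_0$. Suppose that its closure in $X(\Delta')_R$ is proper over $R$, for some fan $\Delta'$ whose cones have dimension at most $d$. Then $F(Y_\eta)=F(Y_0)$.
\end{lemma}

\begin{proof}
After refining, we may assume that $\Delta'$ is a subfan of a smooth complete fan. The closure is flat, so its special fiber is purely $d$-dimensional. By Lemma \ref{l:dimension} this fiber has no component in the boundary, so its cycle is $[\overline{Y_0}]$. Intersection numbers are preserved by specialization, and (T4) applies.
\end{proof}

Fix a purely $d$-dimensional weighted fan $F$. Choose a smooth projective fan $\Sigma$ having a subfan $\Sigma_F$ with support $|F|$, and an ample line bundle on $X(\Sigma)$. Let $\delta(Y)$ be the degree of the closure of $Y\subset T$ in $X(\Sigma)$. The classes of orbit closures generate the Chow groups of $X(\Sigma)$. So by (T4), all $Y$ with $F(Y)=F$ have the same degree.

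\begin{lemma}\label{l:family}
Let $\cy$ be a torus family over a $k$-scheme $S$ of finite type.
\begin{enumerate}
\item The set $S_F=\{s:F(Y_s)=F\}$ is locally closed.
\item Suppose that $S_F$ contains every point of $S$. If $\pi:T\to\G_m^d$ is a homomorphism whose kernel in $N_\R$ meets $|F|$ only in $0$, then $\cy\to\G_m^d\times S$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $S$ is integral with generic point $\eta$. Apply (G) to a complete fan whose $d$-skeleton contains $|F(Y_\eta)|$. After shrinking $S$, the closure misses all orbits of codimension greater than $d$, so $F(Y_s)$ is constant by Lemma \ref{l:dvr}. By noetherian induction, $S_F$ is constructible for every $S$.

Now pull $\cy$ back to a discrete valuation ring $R$, and let $\overline\cy$ be its closure in $X(\Sigma)_R$. The special fiber of $\overline\cy$ is purely $d$-dimensional and contains $\overline{Y_0}$. Hence $\delta(Y_0)\leq\delta(Y_\eta)$, and if equality holds this fiber is supported on $\overline{Y_0}$. If in addition $F(Y_0)=F$, then by properness
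\begin{equation}\label{e:inside}
\overline\cy\subset X(\Sigma_F)_R,
\end{equation}
and Lemma \ref{l:dvr} gives $F(Y_\eta)=F$.

It follows that if $a$ specializes to $b$, $b$ specializes to $c$, and $a,c\in S_F$, then $b\in S_F$. So the constructible set $S_F$ is stable under generization inside its closure, and is therefore open in its closure. This proves (1).

The morphism in (2) is affine, so it suffices to check the valuative criterion of properness. Take an $R$-point of $\G_m^d\times S$ and a lift $y\in\cy(\Frac R)$. By \eqref{e:inside}, $y$ extends to an $R$-point of $X(\Sigma_F)$, so $v(y)\in|F|$. Since $\pi(v(y))=0$, we get $v(y)=0$, and so $y\in\cy(R)$.
\end{proof}

The Hilbert functor of proper subschemes of $X(\Delta)$ is a separated algebraic space, locally of finite type over $k$ \cite[Sec.~6]{Artin}. The $d$-dimensional subvarieties that meet $T$ form an open subspace $\ch$ \cite[12.2.4]{EGA}. Let $H_F\subset\ch$ be the set of points with $F(Y^\circ)=F$.

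\begin{proposition}\label{p:hilbert}
The set $H_F$ is locally closed and quasi-compact. It is open if $|F|$ is the support of a subfan of $\Delta$.
\end{proposition}

\begin{proof}
Lemma \ref{l:family}, applied on \'etale charts, shows that $H_F$ is locally closed. Suppose that $|F|$ is the support of a subfan $\Delta'$. Then $H_F$ lies in the open subspace of subvarieties contained in $X(\Delta')$, and on this subspace the recession fan is locally constant by Lemma \ref{l:dvr}.

Subvarieties of $X(\Sigma)$ of given dimension and degree have finitely many Hilbert polynomials \cite[proof of Thm.~3.2]{KP}. So all subvarieties of $T$ with recession fan $F$ occur in one torus family over a scheme of finite type. Apply (G) and noetherian induction to this family and a toric completion of $X(\Delta)$. On each stratum, keep the open subset over which the closure lies in $X(\Delta)$. This gives a finite type scheme over $\ch$ whose image contains $H_F$. Thus $H_F$ lies in a noetherian open subspace of $\ch$.
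\end{proof}

\section{Characteristic polynomials and tropicalization}

If no cycle over a valued extension of $\K$ has tropicalization $(\cd,m)$, then all the spaces in our theorems are empty. So we fix such a cycle $Z_*$, and from now on we put $F=F(Z_*)$.

Choose a homomorphism $\pi:T\to G=\G_m^d$ such that the induced map $\pi:N_\R\to\R^d$ is injective on every polyhedron of $\cd$. Then $\pi$ has finite fibers on $|\cd|$, on $|F|$ by (T3), and on all stars of these complexes. Write $x=(x_1,\dots,x_d)$ for the coordinates on $G$. For $u\in M$, put $p_u=(\pi,\chi^u):T\to G\times\G_m$.

\subsection{Characteristic polynomials}

Call a cycle $Z$ over $L$ {\em finite} if $\pi$ is finite on its support. By Lemma \ref{l:family}(2), applied to each component, this holds whenever $\pi$ has finite fibers on $|F(Z)|$. Let $E$ be an algebraic closure of $L(x)$. The geometric generic fiber of a finite cycle $Z$ over $G$ is a zero-cycle $[y_1]+\dots+[y_r]$ with $y_i\in T(E)$, and it determines $Z$. We call $r$ the {\em degree} of $Z$ over $G$, and define
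\[P_u(Z)=\prod_{i=1}^r\bigl(z-\chi^u(y_i)\bigr).\]
If $Z$ is prime, this is the characteristic polynomial of $\chi^u$ on the function field of $Z$. Since $G$ is normal and $\chi^{\pm u}$ are integral over it, $P_u(Z)$ lies in $L[x^{\pm1}][z]$, and its constant term in $z$ is a monomial. Its zero set is the image under $p_u$ of the support of $Z$. Also $P_u(Z+Z')=P_u(Z)P_u(Z')$.

Identify $M$ with $\Z^n$. A {\em box of side} $s$ is a translate of $\{0,\dots,s-1\}^n$.

\begin{lemma}\label{l:box}
Let $\Lambda$ be the group $\R$ or the multiplicative group of a field, and let $\cb$ be a box of side at least $2r$. A multiset $\{y_1,\dots,y_r\}$ in $\Hom(M,\Lambda)$ is determined by the multisets $\{y_1(u),\dots,y_r(u)\}$ for $u\in\cb$.
\end{lemma}

\begin{proof}
Suppose that $\{y_i\}$ and $\{y_i'\}$ give the same multisets. Their values generate a finitely generated group with cyclic torsion, which embeds in $\C^*$. So we may assume that $y_i,y_i'\in(\C^*)^n$. Then $\sum f(y_i)=\sum f(y_i')$ for every Laurent polynomial $f$ supported in $\cb$. Such polynomials take arbitrary prescribed values at any $2r$ distinct points, so the two multisets agree.
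\end{proof}

For $w\in N_\R$, let $\mu_Z(w)$ be the degree of the generic fiber of $\ini_wZ$ over $G_{\tilde L}$. Suppose that $w$ is interior to a $d$-dimensional polyhedron $\sigma$ of $\Trop(Z)$, of weight $m(\sigma)$, on which $\pi$ is injective. Then $\ini_wZ$ is a sum of $m(\sigma)$ cosets of $T_\sigma$, so
\begin{equation}\label{e:mu}
\mu_Z(w)=m(\sigma)\,[\Z^d:\pi(N_\sigma)].
\end{equation}
For a Laurent polynomial $f$ in $(x,z)$ with coefficients $c_\alpha$, let $\trop f$ be the function $\min_\alpha(v(c_\alpha)+\<\alpha,\cdot\>)$ on $\R^d\times\R$.

\begin{lemma}\label{l:formula}
For a finite cycle $Z$ and $(a,b)\in\R^d\times\R$,
\begin{equation}\label{e:trop}
\trop P_u(Z)(a,b)=\sum_{\pi(w)=a}\mu_Z(w)\min(b,\<u,w\>).
\end{equation}
If $\pi$ has finite fibers on $\Trop(Z)$, then every $\ini_wZ$ is finite, and
\begin{equation}\label{e:init}
\ini_{(a,b)}P_u(Z)=\prod_{\pi(w)=a}
\begin{cases}
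z^{\mu_Z(w)}&\text{if }\<u,w\>>b,\\
P_u(\ini_wZ)&\text{if }\<u,w\>=b,\\
P_u(\ini_wZ)|_{z=0}&\text{if }\<u,w\><b.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $v(L^*)=\R$. Extend to $E$ the Gauss valuation of $L(x)$ with $v(x)=a$. We claim that for $\pi(w)=a$, the reductions of the points $\varpi^{-w}y_i$ with $v(y_i)=w$ make up the geometric generic fiber of $\ini_wZ$.

To prove this, we may assume that $Z=[Y]$ is prime and, after translating, that $w=0$. Let $\cy$ be the closure of $Y$ in $T_{L^\circ}$. The local ring $O$ of $G_{L^\circ}$ at the generic point of the special fiber is the Gauss valuation ring. The base change of $\cy\to G_{L^\circ}$ to $O$ is torsion-free, hence flat. So its further base change to $E^\circ$ is flat and quasi-finite. The two fibers of this scheme are the geometric generic fibers of $Y$ and of $\ini_0Y$. As $E^\circ$ is henselian, the local ring at each point $\tilde y$ of the special fiber is finite and free over $E^\circ$. Its rank is both the multiplicity of $\tilde y$ and the number of $y_i$ reducing to $\tilde y$. This proves the claim.

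Both formulas now follow by treating the factors $z-\chi^u(y_i)$ one at a time, since valuations and initial forms are multiplicative. The finiteness of $\ini_wZ$ follows from (T2).
\end{proof}

\subsection{Fixing the tropicalization}

Let $r$ be the degree of $Z_*$ over $G$. The initial cycles of $Z_*$ have degree at most $r$, by \eqref{e:trop}. In each of the complexes $\cd$, $F$, and $F_\sigma$ for $\sigma\in\cd$, mark one point in the relative interior of each polyhedron. We take the marked points $w_\sigma$ of $\cd$ to be $\Gamma$-rational. Choose a box $\cb$ of side $2r$ with the following property:
\begin{enumerate}
\item[(B)] If $u\in\cb$ and $w$ is a marked point, then no other point of the same complex has image $p_u(w)$.
\end{enumerate}
This is possible because it only requires $\cb$ to avoid finitely many hyperplanes. For $u\in\cb$, let $\Phi_u=\trop P_u(Z_*)$, and let $Q_u$ be the Newton polytope of $P_u(Z_*)$.

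The results in the rest of this section also apply with $(\cd,m)$ replaced by $F$ or $F_\sigma$, each of which is its own recession fan. One replaces $Z_*$ by itself with the trivial valuation, or by $\ini_\sigma Z_*$. Apart from Lemma \ref{l:coordinates}, they apply to the stars of these fans as well.

\begin{proposition}\label{p:criterion}
A cycle $Z$ over any $L$ has tropicalization $(\cd,m)$ if and only if it is finite and $\trop P_u(Z)=\Phi_u$ for all $u\in\cb$.
\end{proposition}

\begin{proof}
If $\Trop(Z)=(\cd,m)$, then $Z$ is finite by (T3). Formulas \eqref{e:mu} and \eqref{e:trop} give $\trop P_u(Z)(a,b)=\Phi_u(a,b)$ for general $a$, and hence everywhere by continuity.

Conversely, assume the conditions. Tropicalization commutes with monomial maps, so $p_u(\Trop(Z))$ is the corner locus of $\Phi_u$, which is $p_u(|\cd|)$. Since $\cb$ generates $M$, it follows that $\pi$ has finite fibers on $\Trop(Z)$. For fixed $a$, formula \eqref{e:trop} shows that $\Phi_u$ determines the image under $u$ of the multiset $\sum_{\pi(w)=a}\mu_Z(w)[w]$. By Lemma \ref{l:box}, $\mu_Z=\mu_{Z_*}$. Now \eqref{e:mu} applies to every top-dimensional polyhedron of either tropicalization, so the supports and weights agree.
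\end{proof}

Applied to $F$, the proposition says that $F(Z)=F$ if and only if $Z$ is finite and each $P_u(Z)$ has Newton polytope $Q_u$. Since $\Phi_u$ determines $Q_u$, every cycle with tropicalization $(\cd,m)$ has $F(Z)=F$.

Let $\ca_F$ be the scheme over $\Z$ of tuples $(f_u)_{u\in\cb}$ in which $f_u$ has Newton polytope exactly $Q_u$. We use the same symbol for its base changes. It is a product of copies of $\mathbb A^1$ and $\G_m$. Its coordinates are the coefficients $c_\alpha$, where $\alpha$ runs over the disjoint union of the sets $Q_u\cap\Z^{d+1}$. A cycle with $F(Z)=F$ has a point
\[P(Z)=(P_u(Z))_{u\in\cb}\in\ca_F(L),\]
and $P(Z)$ determines $Z$ by Lemma \ref{l:box}.

For a lattice point $\alpha\in Q_u$, put $\gamma_\alpha=\sup(\Phi_u-\<\alpha,\cdot\>)$. This number lies in $\Gamma$, by \eqref{e:trop} and the rationality of $\cd$. Call $\alpha$ {\em essential} if it is the slope of $\Phi_u$ on some open set. The vertices of $Q_u$ are essential. A point of $\ca_F(L)$ satisfies $\trop f_u=\Phi_u$ for all $u$ exactly when
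\begin{equation}\label{e:domain}
v(c_\alpha)\geq\gamma_\alpha\ \text{ for all }\alpha,\quad\text{with equality for essential }\alpha.
\end{equation}
These conditions define an affinoid open $\BA\subset(\ca_F)_\K^{\an}$, a product of closed discs and circles. Let $Q_u(a,b)$ be the cell dual to $(a,b)$ in the regular subdivision of $Q_u$ defined by $\Phi_u$. Its vertices are essential. Under \eqref{e:domain}, the initial form $\ini_{(a,b)}f_u$ has Newton polytope $Q_u(a,b)$, and its coefficient at $\alpha\in Q_u(a,b)$ is the reduction of $\varpi^{-\gamma_\alpha}c_\alpha$.

\begin{lemma}\label{l:coordinates}
Let $\sigma\in\cd$, and let $c'$ be a coordinate of $\ca_{F_\sigma}$. There are an index $\alpha$, an essential index $\beta$, and $\nu\in M$ with $\<\nu,w_\sigma\>=\gamma_\beta-\gamma_\alpha$, such that:
\begin{enumerate}
\item if $\Trop(Z)=(\cd,m)$, then $c'(\ini_\sigma Z)$ is the reduction of $\varpi^{\<\nu,w_\sigma\>}c_\alpha(Z)/c_\beta(Z)$;
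\item if $F(Z')=F_\sigma$ and $t\in T$, then $c'(t^{-1}Z')=\chi^\nu(t)c'(Z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c'$ be a coefficient of the $u$-th polynomial. By (B) and \eqref{e:init}, the initial form of $P_u(Z)$ at $p_u(w_\sigma)$ is a monomial times $P_u(\ini_\sigma Z)$. The latter is monic in $z$. So it is obtained by dividing this initial form by its term at the vertex $\beta$ of highest $z$-degree. If $c'$ comes from the term at $\alpha$, then (1) holds with $\nu=p_u^*(\alpha-\beta)$. Part (2) follows from
\[P_u(t^{-1}Z')(x,z)=\chi^u(t)^{-r'}P_u(Z')(\pi(t)x,\chi^u(t)z),\]
where $r'$ is the degree of $Z'$ over $G$.
\end{proof}

\begin{lemma}\label{l:integral}
Let $Z$ be a cycle over $L$ with $F(Z)=F$ and $P(Z)\in\ca_F(L^\circ)$. Then $\Trop(Z)=F$ and $F(\ini_0Z)=F$. Moreover, $P(\ini_0Z)$ is the reduction of $P(Z)$, and $\ini_wZ=\ini_w(\ini_0Z)$ for all $w$.
\end{lemma}

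\begin{proof}
The function $\trop P_u(Z)$ is the same for the given valuation as for the trivial one. So $\Trop(Z)=F$, by Proposition \ref{p:criterion} applied to $F$. The next two claims follow from (T2) and from \eqref{e:init} at $(0,0)$. Finally, $\ini_wZ=\ini_{\epsilon w}Z$ for all $\epsilon>0$ by Lemma \ref{l:constant}, and we apply (T2).
\end{proof}

\subsection{Parameter spaces}

\begin{lemma}\label{l:morphism}
Let $\cy$ be a torus family over a scheme $S$ of finite type over a field, with $F(Y_s)=F$ for all $s$. There is a morphism $P:S\to\ca_F$, compatible with base change, that takes each geometric point $s$ to $P([Y_s])$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:family}(2), the sheaf $\pi_*\O_\cy$ on $G\times S$ is coherent. It is flat over $S$. On each fiber it is torsion-free, hence free in codimension one. By the fiberwise criterion for flatness, it is locally free on an open set $U$ whose complement has codimension at least two in every fiber. Points outside $U$ have depth at least two, so $\O(U)=\O(G\times S)$. Thus the characteristic polynomial of $\chi^u$ on $U$ lies in $\O(S)[x^{\pm1}][z]$, and it commutes with base change. Define $P$ by its coefficients at the lattice points of $Q_u$. The coefficients at the vertices vanish nowhere, so they are units.
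\end{proof}

Call a cycle {\em smooth} if it is a sum of pairwise disjoint smooth varieties, each with multiplicity one.

\begin{proposition}\label{p:chow}
Over each prime field $k_0$ there is a reduced closed subscheme $C_F\subset\ca_F$ such that, for every algebraically closed $k\supset k_0$, the map $P$ is a bijection from the cycles over $k$ with recession fan $F$ onto $C_F(k)$. The smooth cycles form a constructible subset of $C_F$.
\end{proposition}

\begin{proof}
The prime components of such a cycle give a decomposition $F=F_1+\dots+F_j$ into weightings of the $d$-dimensional cones of $\Sigma_F$. There are finitely many such decompositions. For each of them, take the reduced finite type spaces $H_{F_i}$ of Proposition \ref{p:hilbert} for the fan $\Sigma$. Applying Lemma \ref{l:morphism} to each $F_i$ and multiplying polynomials gives a morphism $\prod H_{F_i}\to\ca_F$. Let $C_F$ be the union of the images. It is constructible and has the required $k$-points. The smooth cycles are the image of the constructible set of tuples with the $Y_i^\circ$ smooth and pairwise disjoint.

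Let $c$ be a point of the closure of $C_F$ over $k=\overline{k_0}$. By choosing a curve through $c$, we find a $k[[s]]$-point of $\ca_F$ with special point $c$ and generic point in $C_F$. The generic point is $P(Z)$ for a cycle $Z$ over $\overline{k((s))}$. By Lemma \ref{l:integral}, $c=P(\ini_0Z)\in C_F$. So $C_F$ is closed.
\end{proof}

\section{Construction of the Realization Space}

We now take the Hilbert space $\ch$ over $\K$. Let $H$ be any locally closed subspace of $\ch$, possibly non-reduced, whose points lie in $H_F$. Lemma \ref{l:morphism} and \'etale descent give a morphism $P:H\to\ca_F$.

\begin{lemma}\label{l:zmt}
The space $H$ is an open subscheme of a scheme finite over $\ca_F$. The admissible open $\BR(H)=P^{-1}(\BA)\subset H^{\an}$ is Zariski open in an affinoid.
\end{lemma}

\begin{proof}
The morphism $P$ is separated, of finite type by Proposition \ref{p:hilbert}, and injective on geometric points. So $H$ is a scheme \cite[II.6.16]{Knutson}. By Zariski's main theorem, it is open in a scheme $\overline H$ finite over $\ca_F$. The preimage of $\BA$ in $\overline H^{\an}$ is finite over an affinoid, hence is affinoid. It contains $\BR(H)$ as a Zariski open subspace.
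\end{proof}

Choose an open subspace of $\ch$ in which $H_F$ is closed. Let $I$ be the radical ideal of $H_F$ there, and let $H^{(j)}$ be the subspace defined by $I^j$, for $j\geq1$.

\begin{lemma}\label{l:gaga}
Let $S=\Max A$ be an affinoid. Then $\ccr_{\Delta,\cd,m}(S)$ is the set of $\K$-morphisms $\Spec A\to\ch$ that take all closed points to realizations. Each of them factors through some $H^{(j)}$, with $j=1$ if $A$ is reduced. Those that factor through $H$ correspond to the morphisms $S\to\BR(H)$.
\end{lemma}

\begin{proof}
Let $\overline X$ be a toric completion of $X(\Delta)$. A family of realizations is proper over $S$, hence closed in $\overline X^{\an}\times S$. Relative GAGA for proper schemes over an affinoid algebra \cite{Kopf,Conrad} identifies the closed subspaces of $\overline X^{\an}\times S$ with the closed subschemes of $\overline X_A$. Flatness and containment in $X(\Delta)$ can be tested at closed points, where the algebraic and analytic completed local rings agree. This proves the first assertion.

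The closed points of $\Spec A$ map into $H_F$, and $A$ is a noetherian Jacobson ring. So the morphism lands in the chosen open subspace, and $IA$ is nilpotent. This proves the second assertion.

Since $H$ is open in an affine scheme of finite type, the $\K$-morphisms $\Spec A\to H$ are the same as the morphisms $S\to H^{\an}$. By Proposition \ref{p:criterion}, the realizations in $H^{\an}$ are exactly the points of $\BR(H)$. This proves the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:real}]
The functor is a sheaf for admissible covers, so it is enough to test it on affinoids. By Lemmas \ref{l:zmt} and \ref{l:gaga}, the reduced space $\BR(H^{(1)})$ satisfies (2).

Let $H'$ be the interior of $H_F$, regarded as an open subspace of $\ch$. The condition in (3) says that every realization lies in $H'$. If it holds, then all the morphisms of Lemma \ref{l:gaga} factor through $H'$, so $\BR(H')$ represents the functor. If $\Delta$ is compatible with $\cd$, then $H_F$ is open by Proposition \ref{p:hilbert}, and (1) follows.

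Conversely, suppose that a rigid space $\BR$ represents the functor. Let $(O,\fm)$ be the local ring of an \'etale chart of $\ch$ at a closed point lying over a realization. The affinoids $\Max O/\fm^i$ carry compatible families of realizations. So they map to $\BR$ with a common image point, and factor through an affinoid neighborhood $S$ of that point. The universal family on $S$ comes from some $H^{(j)}$. Hence $I^jO\subset\fm^i$ for all $i$, and $I^jO=0$ by Krull's theorem. The realization therefore lies in $H'$.

Finally, let $X(\Delta)$ be a product of projective spaces, and let $Y\in H'$ be a realization. A product of general linear groups acts transitively on $X(\Delta)$. For general $g$ in this group, $gY$ lies in $H'$, and by \cite{Kleiman} it misses all orbits of codimension greater than $d$. By (T4), $|F|$ lies in the $d$-skeleton of $\Delta$ and is a union of cones. Thus $\Delta$ is compatible with $\cd$.
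\end{proof}

\begin{example}
Compatibility is not always necessary. Let $X(\Delta)$ be the quadric cone in $\P^3$, and let $(\cd,m)$ be the tropicalization of a line on it that meets $T$. All such lines are $T$-translates of one another, so the functor is representable. They pass through the vertex, so $\Delta$ is not compatible with $\cd$.
\end{example}

\begin{example}\label{e:conics}
Let $X(\Delta)=\P^2$, and let $\cd$ consist of the three rays of $\Delta$ with weight two. The conics with this tropicalization form a product of two circles and three closed discs. The space $\BR$ is the complement of the non-empty divisor of singular conics, so it is not quasi-compact.
\end{example}

\section{Sch\"on locus}

\subsection{Sch\"on cycles}

The following is a form of Hironaka's lemma; see \cite{Kollar} for noetherian versions. We give a proof because our rings need not be noetherian.

\begin{lemma}\label{l:hironaka}
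Let $O$ be a normal local domain, and let $W\subset T_O$ be a reduced closed subscheme whose generic fiber is dense and purely $d$-dimensional. Let $O\subset V$ be a local inclusion into a valuation ring with algebraically closed fraction field, and let $W'\subset W_V$ be the scheme-theoretic closure of the generic fiber. Suppose that $W'$ and $W_V$ have the same points. Suppose also that the special fiber $W'_0$ is purely $d$-dimensional and that its cycle is smooth. Then the closed fiber of $W$ is smooth, and $W$ is flat over $O$ along it.
\end{lemma}

\begin{proof}
Let $y$ be a closed point of the closed fiber of $W$, and let $y'$ be a closed point of $W_0'$ above it. Choose a coordinate projection $g:T\to\G_m^d$ that is \'etale on $(W_0')_{\mathrm{red}}$ at $y'$. Then $g:W\to\G^d_{m,O}$ is quasi-finite at $y$. Let $A\to B$ be the induced map of strict henselizations at $g(y)$ and $y$. Let $A'\to B'$ be the corresponding map for $W'\to\G^d_{m,V}$ at $y'$. Both maps are finite, $A$ and $A'$ are normal domains, and $B$ is reduced \cite[18.5.11, 18.8]{EGA}.

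The generic fiber of $W$ is dense and purely $d$-dimensional, so every component of $\Spec B$ dominates $\Spec A$. Thus $B$ is a torsion-free $A$-module. The ring $B'$ is the quotient of $B\otimes_AA'$ by its $V$-torsion, so the rank of $B'$ over $A'$ equals the rank of $B$ over $A$. Because $W_0'$ is generically reduced and $g$ is \'etale on its reduction, $B'/\fm_VB'$ has rank one over the domain $A'/\fm_VA'$. By Nakayama's lemma at the prime $\fm_VA'$, the common rank is at most one. Hence $A\subset B\subset\Frac A$, and $A=B$ by normality. Both conclusions follow.
\end{proof}

Call a cycle {\em sch\"on} if all of its initial cycles are smooth. The next lemma shows that this agrees with the usual notion for varieties.

\begin{lemma}\label{l:schoncycle}
A sch\"on cycle over $L$ is the cycle of a reduced scheme $Y$. All initial degenerations of $Y$ are smooth, both for the given valuation and for the trivial valuation on $L$.
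\end{lemma}

\begin{proof}
Each component contributes to some initial cycle, so it has multiplicity one. Enlarge $L$ so that $v(L^*)=\R$. Lemma \ref{l:hironaka}, applied with $O=V=L^\circ$ to the closure of $\varpi^{-w}Y$, shows that $\ini_wY$ is smooth.

Write $\ini^0_e$ for initial forms with respect to the trivial valuation, and put $Y'=\ini_e^0Y$. We claim that $\ini_wY'=\ini_{w+\lambda e}Y$ for $\lambda\gg0$. Let $J$ be the homogeneous ideal of the closure of $Y$ in $\P^n$. The ideal $\ini_w(\ini^0_eJ)$ is generated by finitely many forms $\ini_w(\ini_e^0f)$ with $f\in J$. These equal $\ini_{w+\lambda e}f$ for large $\lambda$. So $\ini_w(\ini^0_eJ)\subset\ini_{w+\lambda e}J$. Both ideals have the Hilbert function of $J$ \cite[Sec.~2.4]{MS}, and the claim follows.

Thus for $y\in Y'(L)$, the closure of $y^{-1}Y'$ in $T_{L^\circ}$ has a smooth $d$-dimensional special fiber. By Nakayama's lemma, its module of relative differentials along the identity section is generated by $d$ elements. Since $Y'$ is purely $d$-dimensional, it is smooth at $y$.
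\end{proof}

\begin{proposition}\label{p:open}
The cycles that are sch\"on for the trivial valuation form a Zariski open subset $C_F^s\subset C_F$. The same holds for each $F_\sigma$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:coordinates} to $F$ with the trivial valuation. It shows that for each cone $\tau$, the map $Z\mapsto\ini_\tau Z$ is a morphism from $C_F$ to the parameter space of the star of $\tau$. By Lemma \ref{l:constant} and Proposition \ref{p:chow}, $C_F^s$ is therefore constructible.

If it is not open, then over $k=\overline{k_0}$ there is a $k[[s]]$-point of $C_F$ with special point in $C_F^s$ and generic point $P(Z)$ outside it. By Lemma \ref{l:integral}, every cycle $\ini_wZ=\ini_w(\ini_0Z)$ is smooth. By Lemma \ref{l:schoncycle}, $Z$ is then sch\"on for the trivial valuation, a contradiction. The proof for $F_\sigma$ is the same.
\end{proof}

\begin{proposition}\label{p:functions}
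There are $h_1,\dots,h_l\in\O(\BA)$ with $|h_i|\leq1$ such that a cycle $Z$ with tropicalization $(\cd,m)$, over a valued extension of $\K$, is sch\"on if and only if $\max_i|h_i(P(Z))|=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:constant} and (T2), $Z$ is sch\"on if and only if $\ini_\sigma Z\in C^s_{F_\sigma}$ for every $\sigma\in\cd$. Fix $\sigma$, and work over the prime field of $\tilde\K$. Grade $\O(\ca_{F_\sigma})$ by $M$, giving each coordinate the degree $\nu$ of Lemma \ref{l:coordinates}. The closed set $C_{F_\sigma}\setminus C_{F_\sigma}^s$ is invariant under translation, so its ideal has finitely many homogeneous generators.

Let $g$ be one of them, of degree $\nu$. Lift it to a homogeneous element with integer coefficients, and substitute the ratios $c_\alpha/c_\beta$ of Lemma \ref{l:coordinates} for the coordinates. This gives $h\in\O(\BA)$ with $v(h)\geq-\<\nu,w_\sigma\>$. Equality holds at $P(Z)$ exactly when $g(\ini_\sigma Z)\neq0$. Since $\<\nu,w_\sigma\>\in\Gamma$, we may replace $h$ by a $\K^*$-multiple of a power of $h$ so that the inequality reads $|h|\leq1$. Let the $h_i$ be all products having one such factor for each $\sigma$.
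\end{proof}

\subsection{Limits of sch\"on varieties}

Assume in this subsection that $\Delta$ is compatible with $\cd$, and give $H_F$ the structure of an open subspace of $\ch$. This space is unchanged if we replace $\Delta$ by its subfan with support $|F|$, and we do so. The smoothness assertion of the next lemma is a variant of a theorem of Luxton and Qu \cite[Thm.~1.5]{LQ}.

\begin{lemma}\label{l:limit}
Let $R$ be a discrete valuation ring. Let $Y^\circ$ be a subvariety of $T$ over $\Frac R$ that is sch\"on, with tropicalization $F$, for the valuation of $R$. Then its closure $\cy$ in $X=X(\Delta)_R$ is proper over $R$. The special fiber $\cy_0$ is a variety meeting $T$, and the multiplication map $T\times\cy_0\to X_0$ is smooth.
\end{lemma}

\begin{proof}
First take the closure of $Y^\circ$ in a toric completion of $X$. A point $y$ of its special fiber is the center of a discrete valuation on the function field of $Y^\circ$, which we scale to extend that of $R$. The values of the characters give a point of $\Trop(Y^\circ)=|\Delta|$, so $y\in X$. Hence the whole closure lies in $X$, and $\cy$ is proper.

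Let $W=\{(t,x):tx\in\cy\}\subset T\times X$. This integral scheme is isomorphic to $T\times\cy$, in such a way that the projection $W\to X$ becomes the multiplication map. The generic fiber is $\xi^{-1}Y^\circ$, where $\xi$ is the generic point of $X$. For $x\in X_0$ lying in the orbit $O_\tau$, Lemma \ref{l:dimension} gives
\[\dim W_x\leq\dim\tau+\dim(\cy_0\cap O_\tau)\leq d.\]
So $W\to X$ is equidimensional along $W_x$. Since $X$ is normal, the map is universally open there, by Chevalley's criterion \cite[14.4.4]{EGA}.

Put $O=\O_{X,x}$. Take a discrete valuation ring dominating $O$, and extend it to a valuation ring $V$ of the algebraic closure of $\Frac O$. By universal openness, the generic fiber of $W_V$ is dense in $W_V$. The special fiber of its scheme-theoretic closure is a translate of $\ini_{v(\xi)}Y^\circ$, which is smooth. Lemma \ref{l:hironaka} now shows that $W\to X$ is smooth along $W_x$.

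Thus $T\times\cy_0\to X_0$ is smooth. It follows that $\cy_0$ is geometrically normal and that $\cy_0\cap T$ is dense in it. By Zariski's connectedness theorem $\cy_0$ is geometrically connected, so it is a variety.
\end{proof}

Let $\ca_F^s\subset\ca_F$ be the complement of the closed set $C_F\setminus C_F^s$, and put $H^s_\Delta=P^{-1}(\ca^s_F)\subset H_F$.

\begin{proposition}\label{p:finite}
The morphism $P:H^s_\Delta\to\ca_F^s$ is finite. Up to canonical isomorphism, it does not depend on the compatible fan $\Delta$.
\end{proposition}

\begin{proof}
The morphism is quasi-finite and separated, so we check the valuative criterion of properness. Let $R$ be a discrete valuation ring containing $\K$, and let $Y\in H^s_\Delta(\Frac R)$ satisfy $P(Y)\in\ca_F^s(R)$. By Lemma \ref{l:integral}, $Y^\circ$ is sch\"on with tropicalization $F$ for the valuation of $R$. By Lemma \ref{l:limit}, its closure is an $R$-point of $\ch$. The special fiber meets $T$ in $\ini_0Y^\circ$, which is sch\"on with recession fan $F$. So this is an $R$-point of $H_\Delta^s$.

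For the second claim, it suffices to compare $\Delta$ with a refinement $\Delta'$. Let $q:X(\Delta')\to X(\Delta)$ be the toric morphism, and recall that $Rq_*\O=\O$. Let $Y$ be a family in $H^s_\Delta$ over a finite type scheme $S$. The multiplication map of each fiber is smooth, by Lemma \ref{l:limit} applied to a constant family. So $T\times Y\to X(\Delta)\times S$ is smooth, by the fiberwise criterion. Its base change along $q$ is the multiplication map of $q^{-1}Y$. Hence $q^{-1}Y$ is a family in $H^s_{\Delta'}$. By flat base change $Rq_*\O_{q^{-1}Y}=\O_Y$, so $q^{-1}Y$ determines $Y$.

Conversely, let $Y'$ be a family in $H^s_{\Delta'}$. By the previous paragraph, each fiber $Y'_s$ equals $q^{-1}Y_s$, where $Y_s$ is the closure of $Y_s'\cap T$ in $X(\Delta)$. So the derived fibers of $Rq_*\O_{Y'}$ over $S$ are the sheaves $\O_{Y_s}$. This complex is therefore an $S$-flat sheaf. By Nakayama's lemma it is a quotient $\O_Y$ of $\O_{X(\Delta)\times S}$. The closed immersion $Y'\subset q^{-1}Y$ of flat families is an isomorphism on fibers, hence is an isomorphism. Thus $q^{-1}$ gives $H^s_\Delta\cong H^s_{\Delta'}$. It does not change $Y\cap(T\times S)$, so it commutes with $P$.
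\end{proof}

\begin{proof}[Proof of Theorem \ref{t:schon}]
For any fan, pull back the functions of Proposition \ref{p:functions} along $P:\BR\to\BA$. Then $\BS$ is the preimage of the finite union of the affinoid subdomains $\BA_i=\{|h_i|=1\}\subset\BA$, so it is an admissible open.

Suppose that $\Delta$ is compatible with $\cd$. A point of $\BA_i$ lying on $C_F$ is a sch\"on cycle, so it lies on $C_F^s$ by Lemma \ref{l:schoncycle}. Thus $\BA_i\subset(\ca_F^s)^{\an}$. By Proposition \ref{p:finite}, $P^{-1}(\BA_i)$ is finite over $\BA_i$ and hence affinoid, and $\BS$ does not depend on $\Delta$.
\end{proof}

\begin{example}\label{e:cubics}
The space $\BS$ need not be affinoid. Let $\K$ be algebraically closed, let $X(\Delta)=\P^4$, and let $\cd$ consist of the five rays with weight three. Over $\tilde\K$, take a three-dimensional space of binary cubics that parameterizes a nodal plane cubic. Choose general members $f_0,\dots,f_4$ of it and a cubic $g$ outside it, and lift them to $\K^\circ$. Consider the maps
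\[\phi_{a,b}=[f_0:f_1:f_2:f_3+ag:f_4+bg]:\P^1\to\P^4.\]
Let $U$ be the affinoid in the unit bidisc on which the product of the five forms has squarefree reduction. Over $U$ the images have tropicalization $(\cd,m)$, and their characteristic polynomials depend analytically on $(a,b)$.

Over the open $U'\subset U$ where $\max(|a|,|b|)=1$, the reduction of $\phi_{a,b}$ embeds $\P^1$ as a twisted cubic transverse to the boundary. This gives a morphism $U'\to\BS$. The reduction of $U'$ is the complement of a point in a smooth affine surface, so $\O(U')=\O(U)$. If $\BS$ were affinoid, the morphism would extend to $U$. Comparing characteristic polynomials, it would send $(0,0)$ to the image of $\phi_{0,0}$. That curve is not sch\"on, since its initial degeneration at the origin is singular.
\end{example}

\section{Realizations by cycles}

\begin{proof}[Proof of Theorem \ref{t:cycles}]
Put $\BC=\BA\cap(C_F)_\K^{\an}$. This is a closed subspace of an affinoid. It is reduced because $C_F$ is reduced over a prime field. By Propositions \ref{p:criterion} and \ref{p:chow}, its $L$-points are the cycles with tropicalization $(\cd,m)$.

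Let $\K$ be algebraically closed. We use three properties of the canonical reduction of affinoids \cite[Secs.~6.3, 7.1.5]{BGR}: it preserves dimension, it takes finite morphisms to finite morphisms, and the reduction map is surjective on closed points. The functions $\varpi^{\gamma_\beta-\gamma_\alpha}c_\alpha/c_\beta$ of Lemma \ref{l:coordinates} are power-bounded on $\BC$. Their reductions define a morphism $\iota:\tilde\BC\to\prod_\sigma C_{F_\sigma}$ that takes the reduction of $Z$ to $(\ini_\sigma Z)_\sigma$.

The closed immersion $\BC\subset\BA$ induces a finite morphism $\tilde\BC\to\tilde\BA$. The ring $\O(\tilde\BA)$ is generated by the reductions $\tilde c_\alpha$ of the functions $\varpi^{-\gamma_\alpha}c_\alpha$, together with their inverses for essential $\alpha$. Each $\tilde c_\alpha$ is a coefficient of some $\ini_{(a,b)}P_u(Z)$. By \eqref{e:init} and Lemma \ref{l:constant}, it is a fixed polynomial in the coordinates of the cycles $\ini_\sigma Z$. If $\alpha$ is essential, we may take $(a,b)$ outside the corner locus of $\Phi_u$. Then \eqref{e:init} expresses $\tilde c_\alpha$ as a product of coefficients of the monomials $P_u(\ini_\sigma Z)|_{z=0}$, and these are units on $C_{F_\sigma}$.

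So the finite morphism $\tilde\BC\to\tilde\BA$ factors through $\iota$, and $\iota$ is finite. Its image is therefore closed, of dimension $\dim\BC$. The closed points of this image are exactly the collections that lift.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin} M.~Artin, \emph{Algebraization of formal moduli I}, in Global Analysis, Univ. Tokyo Press, 1969, 21--71.

\bibitem{BPR} M.~Baker, S.~Payne, and J.~Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, arXiv:1104.0320.

\bibitem{Barlet} D.~Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, in Lecture Notes in Math. 482, Springer, 1975.

\bibitem{BG} R.~Bieri and J.~R.~J.~Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. 347 (1984), 168--195.

\bibitem{BGR} S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean Analysis}, Springer, 1984.

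\bibitem{Conrad} B.~Conrad, \emph{Relative ampleness in rigid geometry}, Ann. Inst. Fourier 56 (2006), 1049--1126.

\bibitem{Esterov} A.~Esterov, \emph{Sch\"on complete intersections}, arXiv:2401.12090.

\bibitem{Fink} A.~Fink, \emph{Tropical cycles and Chow polytopes}, Beitr. Algebra Geom. 54 (2013), 13--40.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES 20, 24, 28, 32 (1964--1967).

\bibitem{Gubler} W.~Gubler, \emph{A guide to tropicalizations}, in Contemp. Math. 589, Amer. Math. Soc., 2013, 125--189.

\bibitem{HK} D.~Helm and E.~Katz, \emph{Monodromy filtrations and the topology of tropical varieties}, arXiv:0804.3651.

\bibitem{Katz} E.~Katz, \emph{Tropical realization spaces for polyhedral complexes}, arXiv:1008.1836.

\bibitem{KP} E.~Katz and S.~Payne, \emph{Realization spaces for tropical fans}, arXiv:0909.4582.

\bibitem{KR} P.~Kennedy-Hunt and D.~Ranganathan, \emph{Logarithmic Quot spaces, boundedness, and K-tropicalizations}, arXiv:2508.08175.

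\bibitem{Kleiman} S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem{Knutson} D.~Knutson, \emph{Algebraic Spaces}, Lecture Notes in Math. 203, Springer, 1971.

\bibitem{Kollar} J.~Koll\'ar, \emph{Flatness criteria}, J. Algebra 175 (1995), 715--727.

\bibitem{Kopf} U.~K\"opf, \emph{\"Uber eigentliche Familien algebraischer Variet\"aten \"uber affinoiden R\"aumen}, Schr. Math. Inst. Univ. M\"unster (2) 7, 1974.

\bibitem{LQ} M.~Luxton and Z.~Qu, \emph{On tropical compactifications}, arXiv:0902.2009.

\bibitem{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to Tropical Geometry}, Grad. Stud. Math. 161, Amer. Math. Soc., 2015.

\bibitem{OP} B.~Osserman and S.~Payne, \emph{Lifting tropical intersections}, Doc. Math. 18 (2013), 121--175.

\bibitem{ST} B.~Sturmfels and J.~Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. 15 (2008), 543--562.

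\bibitem{Tev} J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. 129 (2007), 1087--1104.

\bibitem{Tripoli} P.~Tripoli, \emph{Tropical Chow hypersurfaces}, arXiv:1612.05192.

\bibitem{Yu} T.~Y.~Yu, \emph{Tropicalization of the moduli space of stable maps}, arXiv:1407.8444.

\end{thebibliography}

\end{document}
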